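\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bfseries Allowable Quantum Bounces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contracting universe might escape the big crunch by passing through a complex geometry. Jonas, Lehners \& Quintin found that the proposed transitions of this kind fail the Kontsevich-Segal-Witten criterion, and asked whether any quantum bounce is allowable. We show that allowable quantum bounces exist in general relativity with real matter fields, in every dimension $D\geq3$. We consider isotropic universes with a cosmological constant and any mixture of constant-$w$ fluids obeying the dominant and the strict strong energy conditions. When no classical barrier halts the collapse, we prove that an allowable bounce exists if and only if the Friedmann equation has a non-real turning point with $|\Arg a|<\pi/(2D-2)$. In four dimensions this means between one and four times the radiation content of the Einstein static universe, or any axion flux above the static value. These bounces are exponentially suppressed and have damped tensor fluctuations, two properties that were mutually exclusive for the earlier de Sitter bounces. We also derive obstructions beyond minisuperspace. The de Sitter bounce and the two-sheeted universe remain non-allowable when all spacetime coordinates are deformed into the complex domain, and a single circle symmetry rules out bounces of otherwise arbitrary universes with spatial topology $S^1\times Z$.
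\end{abstract}

\tableofcontents

\section{Introduction}

Quantum mechanics permits processes that are classically impossible, and semi-classically these are described by complex solutions of the equations of motion. In cosmology, perhaps the most consequential such process would be a transition that turns a collapsing universe into an expanding one. Complex metrics describing such quantum bounces have been proposed in several settings \cite{BHLV,GT,BFT}.

Not every complex metric is physically meaningful, however. Building on work of Louko \& Sorkin \cite{LS} and of Kontsevich \& Segal \cite{KS}, Witten \cite{Witten} suggested keeping only those on which the path integrals of all real $p$-form fields converge. We will call this the LSKSW criterion. Following a first study in minisuperspace \cite{Lehners21}, Jonas, Lehners \& Quintin \cite{JLQ} applied it to two prototype bounces, one built from complexified de Sitter space and one from a flat radiation universe. Neither is allowable along any homogeneous time path. They also pointed out a dilemma for the de Sitter bounce: depending on the path, it is either more likely than classical evolution or has unstable fluctuations. They left open whether an allowable quantum bounce can be found, or whether a general no-go theorem holds.

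Later tests of related geometries have also been negative. They include de Sitter bra-ket wormholes \cite{CGM,braket}, wine-glass geometries in pure gravity \cite{AN} and chains of spheres \cite{Lehners26}. Real Euclidean wormholes and `necklaces' supported by axions or radiation \cite{Myers,HL,AHTSV,BKNU} are of course allowable. But they describe motion under a potential barrier, which already turns a large contracting universe around classically. In addition, non-allowability is usually established only for contours that respect the symmetry of the solution, a qualification made explicit in \cite{Cotler}. The main exception is the requirement that the total volume have positive real part \cite{HJK,Cotler}.

Here we answer the question of \cite{JLQ}. Allowable quantum bounces exist, for universes whose classical evolution runs monotonically from infinite size into a crunch. The mechanism is reflection \emph{above} a barrier, which is familiar from quantum mechanics and is governed by complex turning points \cite{PK}. Our main result, in section~\ref{sec:bounces}, is a necessary and sufficient condition for such a bounce to be allowable, for a general mixture of fluids and in any dimension. We also prove that every allowable bounce in this class is suppressed and has damped tensor fluctuations. The tools are developed in section~\ref{sec:allow}, and they apply to space-dependent contours as well. In section~\ref{sec:beyond} we use them to free the negative results of \cite{JLQ} from the restriction to homogeneous contours, and we add a no-go result for inhomogeneous solutions. All our arguments are analytic.

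Regarding notation, the spacetime dimension is $D=d+1\geq3$ and we set $8\pi G=1$. A dot is a derivative with respect to the complex Euclidean time $\tau=it$, and a prime is a derivative with respect to the real parameter $u$ along a time path. A solution with Euclidean action $\mathcal I$ has weighting $e^{-\Re\mathcal I/\hbar}$.

\section{Metric allowability}
\label{sec:allow}

\subsection{A complex metric linking contraction to expansion}
\label{sec:example}

It is helpful to start with an example. We write Friedmann-Lema\^itre-Robertson-Walker (FLRW) metrics as
\begin{equation}
\dd s^2=\dd\tau^2+a(\tau)^2\,\gamma\,,\label{FLRW}
\end{equation}
where $\gamma$ is a metric of constant curvature $k\in\{0,\pm1\}$ on a closed oriented $d$-manifold $Y$. For a three-sphere filled with radiation, and with $\Lambda=3$, the Friedmann equation is $\dot a^2=1-a^2-c/a^2$. The Einstein static universe has $c=1/4$. For $c>1/4$ there is no real turning point, and the solution is
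\begin{equation}
a^2=\tfrac12+iA\cos2\tau\,,\qquad A=\sqrt{c-\tfrac14}\,.\label{radsol}
\end{equation}
This is the continuation in $c$ of the well-known oscillating Euclidean solution. Writing $\tau=s+it$ with $s$ and $t$ real, we have
\begin{equation}
a^2=\tfrac12+A\sin2s\,\sinh2t+iA\cos2s\,\cosh2t\,.\label{radsplit}
\end{equation}
On the line $s=-\pi/4$ we find the real Lorentzian universe $a^2=\frac12-A\sinh2t$, which contracts from infinite size to a curvature singularity. On the line $s=\pi/4$ we find its expanding counterpart.

The segment $t=0$, $|s|\leq\pi/4$, joins the two. Along it the scale factor stays away from zero, and the phase of $a^2$ never exceeds $\arctan2A$. This phase can be as small as we like. In the examples of \cite{JLQ}, by contrast, every path has to cross a line on which $a^2$ is negative.

\subsection{The LSKSW criterion}

A complex metric $g$ is allowable if $\Re(F\wedge\star F)>0$ for every non-zero real form $F$ of any degree, at every point. The case of degree zero selects the branch $\Re\sqrt g>0$. By \cite{KS}, this is equivalent to $g$ being diagonal in a real basis, with entries $\lambda_\mu$ such that
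\begin{equation}
\Sigma\equiv\sum_\mu|\Arg\lambda_\mu|<\pi\,.
\end{equation}
As in \cite{JLQ}, we require the strict inequality.

We call a point of an FLRW solution \emph{classical} if both $a$ and the Lorentzian Hubble rate $H=i\dot a/a$ are real and non-zero. A \emph{transition} is a smooth time path $\tau(u)$, $0\leq u\leq1$, between two classical points, along which $a$ is analytic and non-zero. We take $a>0$ initially. A \emph{bounce} is a transition from $H<0$ to $H>0$.

Along a path we have $\Sigma=|\Arg\tau'^2|+d|\Arg a^2|$. If the path is allowable then $\Re\tau'$ cannot vanish, and we fix the overall sign of $\tau$ by demanding that $a^d\tau'$ be the correct branch of $\sqrt g$. By continuity, the criterion then becomes
\begin{equation}
|\Arg\tau'|+d\,|\varphi|<\frac\pi2\,,\qquad\varphi\equiv\Arg a\,.\label{cone}
\end{equation}
In particular, the scale factor is confined to the wedge
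\begin{equation}
\mathcal W=\{a\neq0:\ |\varphi|<\varphi_0\}\,,\qquad\varphi_0\equiv\frac{\pi}{2d}\,,
\end{equation}
which is the no-ridge condition of \cite{JLQ}. Moreover,
\begin{equation}
\Re(a^\sigma\tau')>0\quad\text{and}\quad\Re(a^\sigma/\tau')>0\qquad\text{for all }-d\leq\sigma\leq d\,.\label{powers}
\end{equation}
On the segment of section~\ref{sec:example} we have $\max\Sigma=3\arctan2A$. Thus this segment is an allowable bounce for $1/4<c<1$.

\subsection{Attaching Lorentzian evolution}
\label{sec:attach}

Lorentzian evolution saturates the bound. Here we show that any finite stretch of regular Lorentzian evolution can nevertheless be attached to an allowable segment of real $\tau$, with $\Sigma<\pi$ everywhere.

Let the segment start at a classical point, which we place at $\tau=0$. Suppose that $a$ is regular and positive on the straight line from $\tau=it_0$ to $\tau=0$. Since $a$ is analytic near this compact line, there is a constant $C$ such that $\tan(d|\varphi|)\leq C|\Re\tau|$ in a neighbourhood of it. Choose $b>C|t_0|$ and consider
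\begin{equation}
\tau(u)=it_0(1-u)+\epsilon\,(e^{bu}-1)\,,\qquad0\leq u\leq1\,.
\end{equation}
For small $\epsilon>0$ this path stays in the neighbourhood and ends on the given segment. It satisfies
\begin{equation}
\Re\tau'=\epsilon b\,e^{bu}>C|t_0|\,\epsilon\,(e^{bu}-1)\geq|\Im\tau'|\tan(d|\varphi|)\,,
\end{equation}
which is \eqref{cone}. The other end is treated in the same way. Finally, the tangents permitted by \eqref{cone} form an open convex cone that depends continuously on $\tau$. The two corners can therefore be rounded off within the bound.

\subsection{Space-dependent contours}
\label{sec:general}

Cauchy's theorem permits more than a deformation $\tau(u)$. Let $Y_{\mathbb C}$ be a complexification of $Y$, such as the complex quadric for a sphere, or $\mathbb C^d$ modulo a real lattice for a torus. A \emph{general contour} is a smooth map from $\mathcal M=[0,1]\times Y$ to the product of $Y_{\mathbb C}$ with the Riemann surface on which $a(\tau)$ is analytic and non-zero. On each of the two boundaries, $\tau$ sits at a fixed classical point and the spatial map is the identity. The metric on $\mathcal M$ is the pull-back of \eqref{FLRW}, and in general it has no symmetry.

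Such contours can be handled without diagonalising the metric. For a complex form $F=F_1+iF_2$ we have $\bar F\wedge\star F=F_1\wedge\star F_1+F_2\wedge\star F_2$. Thus allowability implies
\begin{equation}
\Re(\bar F\wedge\star F)>0\qquad\text{for all complex }F\neq0\,.\label{herm}
\end{equation}
If the pulled-back metric is invertible, the complexified tangent space of $\mathcal M$ is mapped isometrically onto the holomorphic tangent space of the complexified spacetime. The Hodge star of a holomorphic form can then be computed before pulling back. As before, the sign of $\tau$ is fixed so that the volume form is $a^d\dd\tau\wedge\vol$, where $\vol$ is the holomorphic volume form of $\gamma$.

Let $B\neq0$ be a holomorphic $p$-form on $Y_{\mathbb C}$ and put $\omega_B=\bar B\wedge\star_\gamma B$. Taking $F=B$ and $F=\dd\tau\wedge B$ in \eqref{herm} gives
\begin{equation}
\Re\big(a^{d-2p}\,\dd\tau\wedge\omega_B\big)>0\,,\qquad\Re\big(a^{d-2p}\,\dd\bar\tau\wedge\omega_B\big)>0\,.\label{forms}
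\end{equation}
We will need three consequences.

First, suppose that the spatial coordinates stay real and undeformed, while $\tau(u,x)$ is arbitrary. The choices $B=1$ and $B=\vol$ give $\Re(a^{\pm d}\partial_u\tau)>0$. By continuity from $u=0$, this is \eqref{cone} along each line of constant $x$. Hence \emph{a space-dependent time contour can be allowable only if a homogeneous one is}. For a fluid, the comoving spatial coordinates are the matter fields themselves. These are therefore the contours that respect the requirement, adopted in \cite{JLQ}, that matter be real.

Second, consider any allowable general contour and define
\begin{equation}
\mathcal J_\sigma\equiv\Re\int a^\sigma\,\dd\tau\,,
\end{equation}
where the integral runs from one boundary to the other. It does not depend on the curve chosen in $\mathcal M$, because every loop can be pushed into the initial boundary, where $\dd\tau=0$. If $\omega_B$ is closed, Stokes' theorem turns the integral of the first inequality in \eqref{forms} into $\mathcal J_{d-2p}\int_Y\omega_B>0$. This applies to $B=1$ and $B=\vol$, and on a torus to every constant form. Thus
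\begin{equation}
\mathcal J_{\pm d}>0\quad\text{for any }Y\,,\qquad\mathcal J_{d-2p}>0\quad(p=0,\dots,d)\quad\text{for }Y=T^d\,.\label{Jpos}
\end{equation}

Third, adding the two inequalities \eqref{forms} for $B=1$ gives
\begin{equation}
\dd s\wedge\Re(a^d\,\vol)>0\,,\qquad s\equiv\Re\tau\,.\label{foliate}
\end{equation}
Hence $s$ has no critical point on $\mathcal M$, and its level sets foliate $\mathcal M$. It is constant on each boundary and increases inwards from the initial one. Its maximum must then lie on the final boundary, so that
\begin{equation}
\mathcal J_0>0\,.\label{J0}
\end{equation}

\section{Quantum bounces}
\label{sec:bounces}

We now consider general relativity with a cosmological constant $\Lambda=\frac12d(d-1)\lambda$ of either sign, and with one or more perfect fluids $p_j=w_j\rho_j$. The equations of motion are
\begin{equation}
\dot a^2=-f(a)\,,\qquad\ddot a=-\frac12\frac{\dd f}{\dd a}\,,\qquad f(a)=\lambda a^2+\sum_jc_j\,a^{2-n_j}-k\,,\label{eom}
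\end{equation}
with $n_j=d(1+w_j)$. We assume
\begin{equation}
c_j>0\,,\qquad2<n_j\leq2d\,,\label{energy}
\end{equation}
and abbreviate $m_j=n_j-2$. The lower bound is the strict strong energy condition and the upper bound is the dominant energy condition. Dust has $n=d$ and radiation has $n=d+1$. A real $d$-form flux through $Y$, i.e., an axion charge, has $n=2d$.

If $\lambda>0$ and $f$ vanishes somewhere on the positive axis, a large contracting universe never reaches the crunch. We then say that there is a \emph{classical barrier}. Our concern is with all the other cases, in which every contracting solution ends in a singularity. We will establish the following result.

\begin{quote}\itshape
Assume \eqref{energy}, and that there is no classical barrier. An allowable bounce exists if and only if $f$ has a non-real zero in the wedge $\mathcal W$. Equivalently,
\begin{equation}
\lambda>0\qquad\text{and}\qquad E(\varphi_0)<k<E(0)\,,\label{window}
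\end{equation}
with $E$ defined in \eqref{Edef} below. This requires $k=+1$. When \eqref{window} holds, every contracting classical point with $a>0$ is joined to every expanding one by an allowable path, and every allowable transition has $\Re\mathcal I>0$.
\end{quote}

By section~\ref{sec:general}, the condition for existence is unchanged if the time contour is allowed to depend on space.

\subsection{Complex turning points}

We first locate the zeros of $f$ in $\mathcal W$. Non-real zeros come in conjugate pairs, so we take $0<\varphi\leq\varphi_0$. Then
\begin{equation}
\Im f=\lambda|a|^2\sin2\varphi-\sum_jc_j|a|^{-m_j}\sin m_j\varphi\,,\label{Imf}
\end{equation}
and all the sines are positive by \eqref{energy}.

If $\lambda\leq0$, this expression is negative, and there are no non-real zeros. On the positive axis $\dd f/\dd a<0$. Hence $f$ has at most one zero in $\mathcal W$, and that zero is real and simple.

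If $\lambda>0$, then at fixed $\varphi$ the expression \eqref{Imf} increases with $|a|$ from $-\infty$ to $+\infty$, with positive derivative. It vanishes at a unique radius $|a|=r(\varphi)$, which depends smoothly on $\varphi$. Dividing \eqref{Imf} by $\varphi$, we see that $r$ extends smoothly to $\varphi=0$, and that $r(0)$ is the location of the minimum of $f$ on the positive axis. We define the real function
\begin{equation}
E(\varphi)\equiv\Big[\lambda a^2+\sum_jc_j\,a^{-m_j}\Big]_{a=r(\varphi)e^{i\varphi}}\,,\qquad0\leq\varphi\leq\varphi_0\,,\label{Edef}
\end{equation}
so that $f=E-k$ along this curve. The absence of a classical barrier is the condition $k<E(0)$.

The function $E$ is strictly decreasing. Indeed, let $G=a\,\dd f/\dd a$. For $\varphi>0$ we have $\Im G=|a|\,\partial_{|a|}\Im f>0$. The chain rule gives $G^{-1}\,\dd E/\dd\varphi=\dd\ln r/\dd\varphi+i$, and the imaginary part of this equation yields
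\begin{equation}
\frac{\dd E}{\dd\varphi}=-\frac{|G|^2}{\Im G}<0\,.\label{Emono}
\end{equation}
Consequently $f$ has non-real zeros in $\mathcal W$ precisely when \eqref{window} holds. There is then exactly one pair $a_*,\bar a_*$, with $\varphi_*=\Arg a_*>0$ determined by $E(\varphi_*)=k$. These zeros are simple, since $G\neq0$.

Multiplying \eqref{Edef} by $e^{-2i\varphi}$ and taking the imaginary part, we also find
\begin{equation}
E\sin2\varphi=\sum_jc_j\,r^{-m_j}\sin n_j\varphi\,.\label{Esin}
\end{equation}
Hence $E(\varphi_0)\geq0$, with equality exactly when all $n_j=2d$. This shows that \eqref{window} requires positive spatial curvature.

\subsection{Necessity of the condition}

An allowable path stays in $\mathcal W$. It therefore defines a curve on the double cover
\begin{equation}
\widehat{\mathcal W}=\{(a,\dot a):\ a\in\mathcal W\,,\ \dot a^2=-f(a)\}\,.
\end{equation}
On this surface $\dd\tau=\da/\dot a$ is a holomorphic one-form, including at simple zeros of $f$.

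Suppose that there is no classical barrier and that \eqref{window} fails. We have just seen that $f$ then has either no zero in $\mathcal W$, or a single simple real zero. In the first case $\widehat{\mathcal W}$ consists of two copies of the wedge. In the second it is a double cover with one branch point. Either way, each component is simply connected. Its classical points lie on one connected curve, namely the part lying over $\{a>0,\ f(a)\geq0\}$, and along this curve $\dd\tau$ is imaginary.

Any transition can thus be deformed onto this curve, and so it has $\Re\int\dd\tau=0$. This contradicts \eqref{powers} with $\sigma=0$. Hence there is no allowable transition at all.

When $\lambda>0$ and $k<E(\varphi_0)$, a bounce cannot even saturate the bound. A path with $\Sigma\leq\pi$ stays in the closed wedge, which then contains no zero of $f$. The path never changes sheet, and $H$ ends with the sign with which it began.

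\subsection{Construction of the bounce}

Now assume \eqref{window}. Staying inside the wedge does not by itself ensure allowability, since the direction of the path is constrained as well. We will show that the path of real $\tau$ through the complex turning point always works.

Consider the solution of \eqref{eom} with
\begin{equation}
a(0)=a_*\,,\qquad\dot a(0)=0\,,
\end{equation}
which is an even function of $\tau$. Let $[0,T)$ be the largest real interval on which it exists and satisfies $0<\varphi<\varphi_0$.

We may think of $a(\tau)$ as the position of a particle in the complex plane. The cosmological constant exerts a central force, so only the fluids change the angular momentum:
\begin{equation}
\frac{\dd}{\dd\tau}\big(|a|^2\dot\varphi\big)=\Im(\bar a\,\ddot a)=-\frac12\sum_jm_jc_j|a|^{-m_j}\sin n_j\varphi<0\,.\label{torque}
\end{equation}
Both energy conditions enter in this sign. Since $\dot\varphi(0)=0$, the phase decreases strictly, and $0<\varphi\leq\varphi_*$ on $[0,T)$.

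Next we show that $T$ is finite. The positive function $y=\Im a$ obeys
\begin{equation}
\ddot y+\lambda y=-\frac12\sum_jm_jc_j|a|^{1-n_j}\sin\big[(n_j-1)\varphi\big]<0\,.
\end{equation}
The combination $\dot y\cos(\sqrt\lambda\,\tau)+\sqrt\lambda\,y\sin(\sqrt\lambda\,\tau)$ vanishes at $\tau=0$, and it decreases for as long as the cosine is positive. If $T$ exceeded $\pi/(2\sqrt\lambda)$, we would obtain $y<0$ at that time. Hence $T\leq\pi/(2\sqrt\lambda)$.

It remains to exclude a singularity at $T$. The speed of $\ln a$ is $|f/a^2|^{1/2}$, which is bounded on every region $|a|\geq\delta>0$. As $\tau\to T$, the scale factor therefore tends either to a finite non-zero limit or to zero. Suppose that it tends to zero. Let $n$ be the largest of the $n_j$, and let $c$ be the total coefficient of $a^{2-n}$ in $f$. Then
\begin{equation}
\Big(\frac{\dd}{\dd\tau}a^{n/2}\Big)^2=-\frac{n^2}{4}\,a^{n-2}f\;\longrightarrow\;-\frac{n^2c}{4}\,.
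\end{equation}
It follows that $a^{n/2}/(T-\tau)$ tends to a non-zero imaginary number. This is impossible, because its phase lies between $0$ and $n\varphi_*/2<\pi/2$.

The solution is thus regular at $T$. By the maximality of the interval, $\varphi(T)=0$, so that $a(T)>0$. As there is no classical barrier, $\dot a(T)=\pm i\sqrt f$, and \eqref{torque} selects the lower sign. Hence $H(T)>0$, and by evenness $H(-T)<0$. The segment $-T\leq\tau\leq T$ is therefore a bounce, and along it
\begin{equation}
\Sigma=2d\,\varphi\leq2d\,\varphi_*<\pi\,.
\end{equation}

The lines $\tau=\mp T+it$ carry the real contracting and expanding solutions. Since $f>0$ on the positive axis, each of them passes through every value $a>0$ at a finite time. By section~\ref{sec:attach}, we can extend the bounce to any initial and final sizes while keeping $\Sigma<\pi$. If both sizes exceed $a(T)$, Lorentzian time never runs backwards along the resulting path.

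\subsection{Weighting and fluctuations}

We hold the boundary scale factors and the particle numbers (or the flux) fixed, so that the matter Lagrangian is the energy density. Including the Gibbons-Hawking-York terms, the action is
\begin{equation}
\mathcal I=-\frac{d(d-1)}2\,V_Y\int\dd\tau\,a^{d-2}\big(\dot a^2-f\big)=-d\,V_Y\int\dot a\;\dd\big(a^{d-1}\big)\,,\label{action}
\end{equation}
where $V_Y$ is the volume of $(Y,\gamma)$ and the second form holds on shell. For a real Euclidean solution under a barrier, this is negative and the weighting is enhanced. We now show that the opposite is true above the barrier.

The surface $\widehat{\mathcal W}$ is the union of two pieces, lying over $\varphi\geq0$ and $\varphi\leq0$. Each contains one branch point and is simply connected. They meet along the real contracting and expanding branches, on which both $\dd\tau$ and the integrand of \eqref{action} are imaginary.

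To compute the real part $\mathcal I_{\rm b}$ of the action of our bounce, we may therefore use any path in the upper piece that joins the two branches. We go from $r(0)$ to $a_*$ along the curve $a=r(\varphi)e^{i\varphi}$ with $\dot a=+i\sqrt{E-k}$, and return with $\dot a=-i\sqrt{E-k}$. This gives
\begin{align}
\mathcal I_{\rm b}&=2d\,V_Y\int_{\varphi=0}^{\varphi_*}\sqrt{E-k}\;\dd\big(\Im a^{d-1}\big)\nonumber\\
&=d\,V_Y\int_0^{\varphi_*}\dd\varphi\;\frac{r^{d-1}\sin[(d-1)\varphi]}{\sqrt{E-k}}\Big(-\frac{\dd E}{\dd\varphi}\Big)>0\,.\label{Ib}
\end{align}
The boundary terms in the integration by parts vanish because $a$ is real at one end and $E=k$ at the other. The sign follows from \eqref{Emono}.

Thus a crossing of the upper piece from contraction to expansion contributes $2T$ to $\Re\int\dd\tau$ and $\mathcal I_{\rm b}$ to $\Re\mathcal I$. Conjugating $a$ and $\tau$ shows that a crossing of the lower piece from expansion to contraction contributes the same amounts. The reverse crossings contribute with the opposite sign. Every transition inside the wedge therefore has
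\begin{equation}
\Re\int\dd\tau=2T\ell\,,\qquad\Re\mathcal I=\ell\,\mathcal I_{\rm b}\,,\qquad\ell\in\mathbb Z\,,
\end{equation}
with $\ell$ odd for a bounce. By \eqref{powers}, allowability requires $\ell\geq1$. This completes the proof of the result stated at the beginning of this section. Note that repeated bounces are ever more strongly suppressed, in contrast with Euclidean necklaces.

Let us turn to fluctuations. A mode $\chi$ of a minimally coupled test scalar of mass $M\geq0$ has the action
\begin{equation}
\mathcal I_2=\frac12\int_0^1\dd u\left[\frac{a^d}{\tau'}\,\chi'^2+\big(\kappa\,a^{d-2}+M^2a^d\big)\tau'\chi^2\right],
\end{equation}
where $\kappa=l(l+d-1)$ on the sphere. Tensor perturbations have the same action, with $M=0$ and $l\geq2$. On shell, $\mathcal I_2=\frac12[a^d\chi\chi'/\tau']_0^1$. For real boundary values we may replace the undifferentiated $\chi$ by $\bar\chi$ and integrate by parts again, obtaining
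\begin{equation}
\mathcal I_2=\frac12\int_0^1\dd u\left[\frac{a^d}{\tau'}\,|\chi'|^2+\big(\kappa\,a^{d-2}+M^2a^d\big)\tau'|\chi|^2\right].
\end{equation}
By \eqref{powers}, the real part is positive for every non-zero solution, except for the constant mode of a massless field. The same identity shows that the homogeneous Dirichlet problem has only the zero solution, so the mode exists and is unique for any boundary values. These fluctuations are therefore damped by a Gaussian, as the criterion is designed to ensure. Together with \eqref{Ib}, this shows that the dilemma between enhancement and instability does not arise for them.

\subsection{Examples}

For a single fluid the window can be given in closed form. Alongside \eqref{Esin}, multiplying \eqref{Edef} by $e^{im\varphi}$ and taking the imaginary part gives $E\sin m\varphi=\lambda r^2\sin n\varphi$. Eliminating $r$, we find $E^{n/2}=c\,\lambda^{m/2}/\mu(\varphi)$, where
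\begin{equation}
\mu(\varphi)=\frac{\sin2\varphi\,(\sin m\varphi)^{m/2}}{(\sin n\varphi)^{n/2}}\,,\qquad m=n-2\,.
\end{equation}
With $k=1$, the condition \eqref{window} becomes
\begin{equation}
\frac{2\,m^{m/2}}{n^{n/2}}<c\,\lambda^{m/2}<\mu\Big(\frac{\pi}{2d}\Big)\,.
\end{equation}
The lower limit is the Einstein static value. In four dimensions we obtain the following ranges.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
Matter & $n$ & Allowable bounce\\
\hline
Dust & $3$ & $4/27<\lambda c^2<3/8$\\
Radiation & $4$ & $1/4<\lambda c<1$\\
Axion flux & $6$ & $4/27<\lambda^2c$\\
\hline
\end{tabular}
\end{center}
For a flux the upper limit is infinite in every dimension. Thus every closed universe with $\Lambda>0$ that contains only a flux, and too much of it to avoid the crunch classically, has an allowable quantum bounce.

As a check on the weighting, we can insert the explicit solution \eqref{radsol} into \eqref{action}:
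\begin{equation}
\mathcal I_{\rm b}=12\pi^2A^2\,\Re\int_{-\pi/4}^{\pi/4}\frac{\sin^22\tau\;\dd\tau}{\sqrt{\frac12+iA\cos2\tau}}=3\sqrt2\,\pi^3A^2+O(A^4)\,.
\end{equation}
For small $A$, the scale factor near $a^2=1/2$ behaves as an inverted oscillator with frequency $\omega=2$ and mass $6\sqrt2\,\pi^2$, at an energy $\mathcal E=6\sqrt2\,\pi^2A^2$ above the top of the barrier. Our result agrees with the standard reflection amplitude $e^{-\pi\mathcal E/\hbar\omega}$.

Finally, the dominant energy condition cannot be dropped from the statement that flat universes do not bounce. For $k=0$, $\lambda>0$ and a single fluid, the solution is $a^{n/2}=i\sqrt{c/\lambda}\,\sin z$ with $z=n\sqrt\lambda\,\tau/2$. Along the path $z=\pi u+i\epsilon(u-\frac12)$, with $\epsilon>0$, the function $a^{n/2}$ is non-zero and lies in the closed first quadrant. It is positive at both ends, and $H=i\sqrt\lambda\cot z$ is negative initially and positive finally. This bounce has $\Sigma\leq2\arctan(\epsilon/\pi)+2\pi d/n$. It is allowable for small $\epsilon$ as soon as $n>2d$, i.e., $w>1$.

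\section{Obstructions beyond minisuperspace}
\label{sec:beyond}

To prove that a solution is allowable, one contour suffices. A negative result is only as strong as the class of metrics that it covers. In this section we enlarge that class in two directions. Throughout, non-allowable means that the strict bound $\Sigma<\pi$ cannot hold everywhere.

\subsection{Complex spatial coordinates}

Here we admit all the general contours of section~\ref{sec:general}. We use the fact that $a^{\sigma-1}\dot a=-ia^\sigma H$ is imaginary at classical points, for every integer $\sigma$.

We start with closed de Sitter space, for which $f=\lambda a^2-1$. The equations of motion give
\begin{equation}
\frac{\dd}{\dd\tau}\big(a^{\sigma-1}\dot a\big)=(\sigma-1)a^{\sigma-2}-\sigma\lambda a^\sigma\,.
\end{equation}
Hence $\sigma\lambda\mathcal J_\sigma=(\sigma-1)\mathcal J_{\sigma-2}$ for any transition. Starting from $\sigma=1$ we find $\mathcal J_1=\mathcal J_3=\dots=0$, and starting from $\sigma=0$ we find $\mathcal J_{-2}=\mathcal J_{-4}=\dots=0$. For odd $d$ this contradicts $\mathcal J_d>0$, which is the known volume condition \cite{HJK}. For even $d$ it contradicts $\mathcal J_{-d}>0$. Thus \emph{the de Sitter bounce is not allowable on any general contour, in any dimension $D\geq3$}.

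Next we take a flat torus with $\lambda\geq0$, and fluids obeying \eqref{energy} for which each $n_j$ is either an even integer or equal to $d$. Now
\begin{equation}
\frac{\dd}{\dd\tau}\big(a^{d-1}\dot a\big)=-d\lambda\,a^d-\sum_j\Big(d-\frac{n_j}2\Big)c_j\,a^{d-n_j}\,,\label{flatid}
\end{equation}
so that any transition satisfies
\begin{equation}
d\lambda\,\mathcal J_d+\sum_j\Big(d-\frac{n_j}2\Big)c_j\,\mathcal J_{d-n_j}=0\,.
\end{equation}
On an allowable contour, every $\mathcal J$ appearing here is positive by \eqref{Jpos} and \eqref{J0}. This is a contradiction unless $\lambda=0$ and all $n_j=2d$. In that last case $\dd(a^d)/\dd\tau$ is a non-zero imaginary constant. The reality of $a^d$ at both ends then gives $\mathcal J_0=0$, which contradicts \eqref{J0}.

In four dimensions we conclude that \emph{a flat toroidal universe with $\Lambda\geq0$ and any mixture of dust, radiation and stiff matter has no allowable bounce on any general contour}. Pure radiation gives the two-sheeted universe \cite{BFT}, with periodic boundary conditions on a box of any size.

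Finally, we can test the upper edge of the radiation window. Take the solution \eqref{radsplit} with $c\geq1$, and an allowable general contour that starts at $s=-\pi/4$. Since $a^2$ is real at the end and $\mathcal J_0>0$, the contour ends at $s\geq\pi/4$. On each level set of $s$, write $\vol$ as a complex function $J$ times a positive volume form. Thus $J$ is the Jacobian of the spatial deformation. Let us assume only that it is nowhere real and negative.

By \eqref{foliate} we have $\Re(a^3J)>0$. Continuity from the initial boundary then gives
\begin{equation}
\Big|\frac32\Arg a^2+\Arg J\Big|<\frac\pi2\qquad\text{for }-\frac\pi4\leq s\leq0\,.
\end{equation}
On the level set $s=0$ we have $\Arg a^2\geq\arctan2A\geq\pi/3$, and hence $\Im J<0$ everywhere on it. But $\vol$ is closed, so its integral over this level set is the real number $2\pi^2$. This contradiction shows that the threshold $c=1$ can only be exceeded, if at all, by deformations that rotate the spatial Jacobian through an angle of at least $\pi$.

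\subsection{Inhomogeneous universes}

The identity \eqref{flatid} has a counterpart that requires just one symmetry. Let $\mathcal M=[0,1]\times S^1\times Z$, where $Z$ is any closed oriented manifold of dimension $d-1$, and let $x$ be the coordinate on the circle. We consider any complex metric that is independent of $x$. It may have off-diagonal components, and it may depend arbitrarily on $u$ and on $Z$.

For the matter we allow $\Lambda\geq0$, real minimally coupled scalar fields with potential $V\geq0$, and a perfect fluid, all independent of $x$. The fluid flows along the lines of constant spatial coordinates. Its conserved particle number is described by a real, $u$-independent volume form $\nu$ on $S^1\times Z$. The number density $\mathsf n$ is the principal square root of $g^{-1}(\nu,\nu)$, and
\begin{equation}
\rho=\sum_jC_j\,\mathsf n^{1+w_j}\,,\qquad p=\sum_jw_jC_j\,\mathsf n^{1+w_j}\,,\qquad C_j\geq0\,,\quad|w_j|\leq1\,.
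\end{equation}
A boundary is classical if its induced metric $h$ is real and positive definite and its Euclidean extrinsic curvature $K_{ij}$ is imaginary. These are the conditions for real Lorentzian initial data for the geometry. We will show the following.

\begin{quote}\itshape
If $\Lambda>0$, or $V>0$ somewhere, or some fluid component with $w_j<1$ is present, then no allowable solution of this form has two classical boundaries.
\end{quote}

The vector $\xi=\partial_x$ is Killing, so $\nabla^\mu\xi^\nu$ is antisymmetric and $\nabla_\mu\nabla^\mu\xi^\nu=-R^\nu{}_\sigma\xi^\sigma$. The one-form $\alpha=\dd x$ is closed, so $\nabla_\mu\alpha_\nu$ is symmetric. We obtain an identity of Komar type \cite{Komar},
\begin{equation}
\nabla_\mu\big(\alpha_\nu\nabla^\mu\xi^\nu\big)=-R^x{}_x\,.
\end{equation}
Let $N^\mu$ be the outward unit normal to the boundary. By antisymmetry, only the tangential part of $\alpha$ contributes to $N_\mu\alpha_\nu\nabla^\mu\xi^\nu$. Since $N_\mu\xi^\mu=0$ along the boundary, this flux equals $K^x{}_x$.

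The fluid velocity has no upper $x$ component, and the scalar gradients have no lower $x$ component. Einstein's equations therefore give $(d-1)R^x{}_x=2\Lambda+2V+\rho-p$. Integrating over $\mathcal M$, we find
\begin{equation}
\int_{\mathcal M}\sqrt g\,\Big[2\Lambda+2V+\sum_j(1-w_j)C_j\,\mathsf n^{1+w_j}\Big]=-(d-1)\int_{\partial\mathcal M}\sqrt h\,K^x{}_x\,.\label{komar}
\end{equation}
For classical boundaries the right-hand side is imaginary.

Now apply the criterion to the real forms $1$ and $\nu$. It says that the phases of $\sqrt g$ and of $\sqrt g\,\mathsf n^2$ both lie in $(-\pi/2,\pi/2)$. The phase of $\sqrt g\,\mathsf n^{1+w}$ is their weighted average, with weights $(1-w)/2$ and $(1+w)/2$, so it lies in the same interval. The left-hand side of \eqref{komar} thus has positive real part, which is a contradiction.

This covers Bianchi I, Kantowski-Sachs and toroidal Gowdy universes, with no restriction on the size of the anisotropies or inhomogeneities. It also explains the role of the dominant energy condition: $|w|\leq1$ is exactly the range in which the weights are non-negative.

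\section{Discussion and conclusions}

We have shown that the LSKSW criterion does not forbid quantum bounces. A closed universe with a positive cosmological constant and ordinary matter can be classically bound for a crunch, and yet be linked to an expanding universe by a smooth allowable solution. For fluids obeying \eqref{energy} and with no classical barrier, this happens exactly in the window \eqref{window}. The criterion alone therefore cannot be used to argue that the universe had a beginning.

These bounces differ from the ones examined in \cite{JLQ} in that they encircle a turning point rather than a zero of the scale factor. In the radiation example, the curvature remains of order $\Lambda$ throughout the transition. The criterion also selects the sign of the weighting: it keeps the suppressed transitions and discards the enhanced ones. At the same time, the negative conclusions of \cite{JLQ} about the de Sitter bounce and the two-sheeted universe have turned out to be robust, since they survive space-dependent complex deformations of all the coordinates.

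Several questions remain. We have not determined which integration contours of the gravitational path integral pick up these saddle points, and allowability alone does not settle this \cite{Cotler}. Our statement about fluctuations covers tensor modes and test scalars, but not the density perturbations of the fluid, which mix with the metric. The upper edge of the window is sharp for contours with real comoving coordinates. For complex ones, we have established this only for four-dimensional radiation and under a condition on the Jacobian.

Finally, the minisuperspace Wheeler-DeWitt equation gives no obvious sign that anything happens at this upper edge, since the complex turning point simply moves on beyond the wedge. Does some matter field make the bounce ill defined at that point? Because the threshold is known exactly, these solutions offer a simple setting in which to test the criterion itself.

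\end{document}
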